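# Roots of central elements in reductive groups: one dimension formula in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawther and Marion computed, type by type, the dimension of the variety $\{g: g^u=1\}$ in a connected simple algebraic group. We determine the dimension of $\{g\in D: g^u=z\}$ for every connected component $D$ of every reductive group, every central element $z$, and every characteristic. The answer is a single formula, involving the least degree of a semi-invariant of an explicit subgroup of the Weyl group. It also gives the dimension of the variety of $u$-th roots of any semisimple conjugacy class.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p\ge 0$. Let $u\ge1$ be an integer and $q$ its $p$-part. If $p=0$, then $q=1$ and "prime to $p$" is no condition.

### Previous results

Guralnick [G] proved that the $u$-th roots of a conjugacy class $C$ of a reductive group form finitely many classes. The dimension of this variety is known when the group is connected and simple and $C=\{1\}$.

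* Lawther [L, Theorem 1] found it for adjoint groups, and showed that it then depends only on $u$ and the root system, not on the characteristic.
* Marion [M, Theorems 4 and 5] found it for the other isogeny types, as a list of corrections to Lawther's values.

Over $\mathbb C$, Serre gave a uniform proof that $\rho^\vee(e^{2\pi i/u})$ has a centralizer of least dimension among the elements of order dividing $u$ in an adjoint group; see [EKV] and [NPP, §3]. For an inner or outer automorphism of order $u$ of a complex simple Lie algebra with root system $\Phi$, Reeder [R3] proved that the fixed space has dimension at least $|\Phi|/u$, and found the cases of equality. Determinant conditions in $\mathrm{GL}_n$, for $p\nmid u$, are studied in [LTT]. When $p\nmid u$, any single case can also be settled by a finite search through Kac coordinates [R1].

### The main theorem

Let $\mathbf G$ be a linear algebraic group over $K$ whose identity component $G$ is reductive. Let $D$ be a component of $\mathbf G$, let $z\in Z(\mathbf G)$, and put
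$$F=\{g\in D: g^u=z\}.$$

Fix a pinning of $G$, with maximal torus $T$ and Borel subgroup $B$, and choose $\sigma\in D$ preserving it. Let $X$ be the character lattice, $Q$ the root lattice, $W$ the Weyl group, and $\rho$ the half-sum of the positive roots.

Write $\bar\lambda$ for the average of the $\sigma$-orbit of a weight $\lambda$. The lattice $\bar X$ of averages is the character lattice of $T_0=(T^\sigma)^\circ$. Put $V=\bar X\otimes\mathbb C$, and let $\varepsilon$ be the determinant character of $W^\sigma$ on $V$. Define
$$L=\{\lambda\in\bar X: m\lambda\in\bar Q\text{ for some }m\ge1\text{ prime to }p\},\qquad 
W_u=\{w\in W^\sigma:\rho-w\rho\in uL\}.$$

Put $c=z\sigma^{-u}$, and fix an embedding $\iota$ of the roots of unity of $K$ in $\mathbb C^\times$. If $c\in T_0$, then $c$ is central in $G$, because it preserves the pinning. Through $\iota$, it therefore defines a complex character $\gamma$ of the finite group $L/\bar Q$. Since $W^\sigma$ acts trivially on $L/\bar Q$, the function
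$$\psi(w)=\varepsilon(w)\,\gamma\!\left(\frac{\rho-w\rho}{u}\right)$$
is a linear character of $W_u$.

Let $b$ be the least degree of a nonzero homogeneous polynomial $f$ on $V$ such that $f\circ w=\psi(w)f$ for all $w\in W_u$. As $V$ is defined over $\mathbb Q$, replacing $\psi$ by a Galois conjugate, such as $\psi^{-1}$, does not change $b$.

**Theorem A.** *The variety $F$ is nonempty if and only if $c\in T_0$. In that case*
$$\boxed{\ \dim F=\dim G-\dim V-2b.\ }$$

For example, in any connected reductive group the variety $\{g:g^u=1\}$ has codimension $\operatorname{rank}G+2b$, where $b$ is the least degree of a $W_u$-alternating polynomial. Marion's theorems evaluate this number for simple $G$.

**Corollary B.** *Let $s\in\mathbf G$ be semisimple or, more generally, have reductive connected centralizer. Then the codimension of $\{g\in D:g^u\in s^G\}$ in $D$ is the minimum of the numbers $\dim V+2b$ attached to the triples $(C_{\mathbf G}(s),D',s)$. Here $D'\subset D$ runs over the components of $C_{\mathbf G}(s)$ that satisfy the nonemptiness criterion of Theorem A.*

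Indeed, every $u$-th root of $s$ lies in $C_{\mathbf G}(s)$, where $s$ is central, and the fibres of the power map over $s^G$ are all conjugate.

Let $\Sigma$ be the root system of indivisible averages of roots (§2), and put
$$k_u=\#\{\beta\in\Sigma^+: u\mid\langle\rho,\beta^\vee\rangle\}.$$

**Corollary C.** *Let $G$ be semisimple and adjoint, and let $\sigma$ be a pinned automorphism with $\sigma^u=1$. In every characteristic, $\{g\in G\sigma:g^u=1\}$ has codimension $\dim T^\sigma+2k_u$.*

This extends Lawther's theorem to all components of $\operatorname{Aut}G$, including those whose order is divisible by $p$.

We also evaluate the formula for simple groups. The element $c_0=(2\rho^\vee)(-1)$, rather than $1$, is the natural base point.

**Theorem D.** *Let $G$ be simple and simply connected, $\sigma$ a pinned automorphism with $\sigma^u=1$, and $c\in Z(G)^\sigma$. Put $y=cc_0^{-1}$. In $G\rtimes\langle\sigma\rangle$, the variety $\{g\in G\sigma:g^u=c\}$ has codimension*
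$$\dim T^\sigma+2k_u+2\delta .$$
*Here $\delta=0$ unless $y\ne1$ and one of the following rows applies. A left superscript gives the order of $\sigma$ when $\sigma\neq 1$.*

| Type | Condition | $\delta$ |
|---|---|---|
| $A_{n-1}$ | $u$ divides $n$, and $y^{n/u}\ne1$ | $1$ |
| $B_\ell$ | $u$ is even and divides $2\ell$ | $1$ |
| $C_\ell$ | $u$ even | $\lfloor \ell/u+1/2\rfloor$ |
| $D_\ell$, $y\mapsto -I\in \mathrm{SO}_{2\ell}$ | $u$ even | $\lfloor(\ell-1)/u+1/2\rfloor$ |
| $D_\ell$, $y\mapsto I\in \mathrm{SO}_{2\ell}$ | $u$ even, $\ell\equiv0$ or $1+u/2 \pmod u$ | $2$ if $u=2$, otherwise $1$ |
| $E_6$ | $u=3,6,9,12$ | $2$ if $u=3$, otherwise $1$ |
| $E_7$ | $u=2,6,10,14,18$ | $3$ if $u=2$, otherwise $1$ |
| ${}^2A_{2m-1}$ | $u\equiv2\pmod4$ | $\lfloor(2m-1)/u+1/2\rfloor$ |
| ${}^2D_\ell$ | $\ell\equiv1$ or $u/2\pmod u$ | $2$ if $u=2$, otherwise $1$ |

The case $\sigma=1$, $c=1$ is [M, Theorem 4]. It includes the whole $E_7$ row, which we quote from there. For other isogeny types, take the minimum over the $\sigma$-fixed lifts of $c$.

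### What is new

Theorem A and Corollary B remove three hypotheses from the theorems of Lawther and Marion: the group need not be simple or connected, and the class may be any semisimple class. To my knowledge, the uniform formula is new even in Marion's setting. Classes with non-reductive centralizer are not treated.

The proof of Theorem A uses Lawther's theorem only for inner unipotent elements, and does not use [M]. Comparing orders of vanishing in Weyl's formula is Serre's idea. Related stabilizers of $\rho$ modulo $u$ occur in work of Rains [Ra] and Reeder [R2].

## 2. Preliminaries

### Restricted roots

We recall some standard facts; see [St1] and [R1]. Let $\mathfrak g$ be the Lie algebra of the complex group with the same root datum as $G$, with its pinned automorphism $\sigma$.

The indivisible averages of roots form a reduced root system $\Sigma$, with Weyl group $W^\sigma$ and root lattice $\bar Q$. The roots with average $\beta\in\Sigma$ form one $\sigma$-orbit, of size $d=d_\beta$. The automorphism $\sigma^d$ is trivial on the restricted weight spaces $\mathfrak g_\beta$ and $\mathfrak g_{2\beta}$. Put $m_\beta=d$ if $\mathfrak g_{2\beta}=0$, and $m_\beta=2d$ otherwise. The second case occurs only in factors of type $A_{2n}$.

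The set $\Sigma^*=\{m_\beta\beta\}$ is a reduced root system with Weyl group $W^\sigma$, and the half-sum of its positive roots is $\rho$. On each irreducible component of $\Sigma$, the function $m_\beta$ is constant or takes two values with ratio $2$ or $3$.

A character $x:\bar Q\to\mathbb C^\times$ acts on $\mathfrak g$. The fixed space of $x\sigma$ on $\mathfrak g_\beta$ is a line if $x(\beta)^d=1$. Its fixed space on a nonzero $\mathfrak g_{2\beta}$ is a line if $x(\beta)^d=-1$. Otherwise these fixed spaces are zero. Hence
$$\dim\mathfrak g^{x\sigma}=\dim V+2n(x),\qquad n(x)=\#\{\beta\in\Sigma^+:x(m_\beta\beta)=1\}.\tag{1}$$

### A normal form

If $F\ne\emptyset$, or if $c\in T_0$, then $c$ lies in $G$ and preserves the pinning. So $c\in Z(G)^\sigma$, and $\sigma^u$ centralizes $G$. The equation $(g\sigma)^u=z$ becomes
$$g\,\sigma(g)\cdots\sigma^{u-1}(g)=c.$$
We may therefore assume from now on that $\mathbf G=G\rtimes\langle\sigma\rangle$, that $\sigma^u=1$, and that $z=c$.

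Write $\sigma=\sigma_1\sigma_2$ and $g=g_1g_2$ for Jordan decompositions, with the semisimple part first.

**Lemma 1.** *Every $g\in F$ is $G$-conjugate to an element with $g_1=t\sigma_1$ and $g_2\in C_G(g_1)^\circ\sigma_2$, where $t\in T_0$ and $t^u=c$.*

*Proof.* By [St1, §7], $g$ normalizes a Borel subgroup, and $g_1$ normalizes a maximal torus of it. We may assume these are $B=UT$ and $T$.

Let $t\sigma$ be the image of $g$ under the projection $U\rtimes T\langle\sigma\rangle\to T\langle\sigma\rangle$. Since $T=T_0\cdot\{s\sigma(s)^{-1}:s\in T\}$, conjugation by $T$ lets us assume $t\in T_0$. Projecting the equation $g^u=c$ and the Jordan decomposition gives $t^u=c$, $g_1=t\sigma_1$ and $g_2\sigma_2^{-1}\in C_U(g_1)$. The last group is connected because $g_1$ is semisimple. ∎

The proof uses only that $\sigma$ stabilizes $B$ and $T$, not that it is pinned.

Conversely, if $c\in T_0$, then $t\sigma\in F$ for every $u$-th root $t\in T_0$ of $c$. This proves the first assertion of Theorem A.

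There are finitely many such $t$, and a possibly disconnected reductive group has finitely many unipotent classes [Sp, I.4.1]. Thus, as in [G], $F$ is a finite union of $G$-classes, and
$$\operatorname{codim}F=\min_{g\in F}\dim C_G(g).\tag{2}$$

## 3. The formula on a complex torus

Put $\mathbb T=\operatorname{Hom}(L,\mathbb C^\times)$ and $S=\{x\in\mathbb T:x^u=\gamma\}$.

**Proposition 2.** $\min_{x\in S}n(x)=b$.

*Proof.* We may replace $V$ by $L\otimes\mathbb C$, since $W^\sigma$ acts trivially on a complement. For $\mu\in\rho+\mathbb Z\Sigma^*$, define a regular function on $\mathbb T$ by
$$\Delta_\mu(x)=\sum_{w\in W^\sigma}\varepsilon(w)\,x(\rho-w\mu).$$
Weyl's formulas for $\Sigma^*$ show that
$$\Delta_\rho(x)=\prod_{\beta\in\Sigma^+}(1-x(m_\beta\beta)),$$
and that $\Delta_\rho$ divides every $\Delta_\mu$. So $\Delta_\rho$ vanishes at $x$ to order exactly $n(x)$, and $\Delta_\mu$ vanishes to at least that order.

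Expand $e^{-\langle\rho,h\rangle}\Delta_\mu(x\exp h)$ in powers of $h$. This shows that $\Delta_\mu$ vanishes at $x$ to order at least $k$ if and only if
$$a_{\mu,j}(x):=\sum_{w\in W^\sigma}\varepsilon(w)\,x(\rho-w\mu)\,(w\mu)^j\ \in\operatorname{Sym}^jV$$
is zero for all $j<k$. Let $k=\min_{x\in S}n(x)$.

*Proof that $b\ge k$.* The mean of $x(\lambda)$ over $x\in S$ is $\gamma(\lambda/u)$ if $\lambda\in uL$, and is $0$ otherwise. Take $\mu\in\rho+u\mathbb Z\Sigma^*$ and $j<k$. Averaging the equations $a_{\mu,j}(x)=0$ over $S$ gives
$$\sum_{w\in W_u}\psi(w)(w\mu)^j=0.$$
Suppose $f$ is homogeneous of degree $j$ and $f\circ w=\psi(w)^{-1}f$ for $w\in W_u$. View $f$ as a linear form on $\operatorname{Sym}^jV$ and apply it to this equation. We get $|W_u|f(\mu)=0$. These $\mu$ are Zariski dense in $V$, so $f=0$.

*Proof that $k\ge b$.* For $j<b$, the semi-invariant
$$\eta_j=\sum_{w\in W_u}\psi(w)(w\rho)^j$$
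is zero, because $V$ is self-dual. For $x\in S$, $w'\in W^\sigma$ and $w\in W_u$, we have
$$x(\rho-w'w\rho)=x(\rho-w'\rho)\,\gamma\big((\rho-w\rho)/u\big).$$
Therefore
$$a_{\rho,j}(x)=\sum_{w'\in W^\sigma/W_u}\varepsilon(w')\,x(\rho-w'\rho)\,w'\eta_j=0,$$
and so $n(x)\ge b$. ∎

Let $W^0=\{w\in W^\sigma:\rho-w\rho\in u\bar Q\}$. This is the image in $W^\sigma$ of the stabilizer of $\rho/u$ in the affine Weyl group $\bar Q\rtimes W^\sigma$. It is therefore generated by its reflections, which are the $s_\beta$ with $u\mid\langle\rho,\beta^\vee\rangle$. Its alternating polynomials are the products of its invariants with
$$\pi=\prod_{\beta\in\Sigma^+,\ u\mid\langle\rho,\beta^\vee\rangle}\beta^\vee.$$
In particular,
$$b=k_u\quad\text{if }L=\bar Q.\tag{3}$$
So Corollary C follows from Theorem A.

## 4. Unipotent automorphisms

In this section $p>0$.

**Proposition 3.** *Let $H$ be a semisimple adjoint group over $K$, and let $g\in\operatorname{Aut}H$ satisfy $g^q=1$, where $q$ is a power of $p$. Then the complex adjoint group $H_{\mathbb C}$ of the same type has an automorphism $g'$, inducing the same diagram symmetry, such that $g'^q=1$ and $\dim H_{\mathbb C}^{g'}\le\dim H^g$.*

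Suppose $g$ permutes $a$ simple factors cyclically. Then $a\mid q$, and the fixed group on their product is isomorphic to the fixed group of $g^a$ on one factor. The same holds over $\mathbb C$, where the restriction of $g'^a$ to that factor can be prescribed freely within its outer class. So we may assume that $H$ is simple.

For inner $g$, the proposition is Lawther's theorem. The remaining cases are the outer automorphisms of $A_{n-1}$, $D_\ell$ and $E_6$ with $p=2$, and of $D_4$ with $p=3$.

### 4.1. Types $A$ and $D$, with $p=2$

Let $a$ be a unipotent operator on a vector space $E$. Let its Jordan blocks have sizes $\lambda_1\ge\lambda_2\ge\cdots$, with dual partition $\nu_1\ge\nu_2\ge\cdots$. Its centralizer $Z_a\subset\mathrm{GL}(E)$ has dimension $\sum(2i-1)\lambda_i$. The invariant pairings between blocks $i<j$ form a space of dimension $\lambda_j$.

Consider a $Z_a$-stable linear space of $a$-invariant forms. Suppose that each form is determined by these pairings together with at most $e_i$ parameters on the $i$-th block. The space has dimension at most $\sum((i-1)\lambda_i+e_i)$. Hence the stabilizer in $Z_a$ of any such form has dimension at least
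$$\sum_i(i\lambda_i-e_i)=\sum_j\binom{\nu_j+1}2-\sum_ie_i.\tag{4}$$

On a block of size $\lambda$ with cyclic vector $e$, an invariant bilinear form $\phi$ is determined by the values $\phi_k=\phi(e,a^ke)$. By the Cayley–Hamilton recurrence, any $\lambda$ consecutive values determine all of them. We also use the elementary inequality
$$\binom{m+1}2+\binom{m'}2\ge\Big(\frac{m+m'}2\Big)^2\qquad(m\ge m').\tag{5}$$

**Type $D_\ell$.** The automorphism $g$ is induced by some $a\in\mathrm O(E)\setminus\mathrm O(E)^\circ$ with $a^q=1$. The Dickson invariant shows that $\nu_1$ is odd. Since $a$ is symplectic, each odd block size has even multiplicity. Thus $\nu_{2j-1}\equiv\nu_{2j}\pmod2$.

Apply (4) to the space of invariant quadratic forms. Their polar forms satisfy $\phi_0=0$ and $\phi_{-k}=\phi_k$. Allowing one more parameter for the value of the quadratic form at $e$, we may take $e_i=\lfloor\lambda_i/2\rfloor+1$. Then $\sum e_i=\nu_1+\sum_{j\text{ even}}\nu_j$, and (4) and (5) give
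$$\dim H^g\ge\binom{\nu_1}2+\binom{\nu_2}2+\sum_{j=2}^{q/2}\Big(\frac{\nu_{2j-1}+\nu_{2j}}2\Big)^2 .$$

Let $\zeta=e^{2\pi i/q}$. Take a semisimple element of $\mathrm O_{2\ell}(\mathbb C)$ with eigenvalues $1$ and $-1$ of multiplicities $\nu_1$ and $\nu_2$. For $2\le j\le q/2$, give each of $\zeta^{\pm(j-1)}$ multiplicity $(\nu_{2j-1}+\nu_{2j})/2$. This element has determinant $-1$, and its centralizer has the dimension on the right. It induces the required $g'$.

**Type $A_{n-1}$.** Here $g$ is the inverse-adjoint map of a nondegenerate bilinear form $\phi$, and $\dim H^g$ is the dimension of the isometry group of $\phi$.

Define $a$ by $\phi(v,w)=\phi(w,av)$. Then $a$ is an isometry, it commutes with all isometries, and $g^2$ is conjugation by $a^{\pm1}$. Put $r=q/2$. Then $a^r$ is a scalar isometry, so $a^r=1$.

Each even block size $2k$ of $a$ has even multiplicity. To see this, put $N=a-1$ and consider the form $\phi(v,a^{1-k}N^{2k-1}w)$ on $\ker N^{2k}$. It is alternating: the identity $\phi(v,a^jv)=\phi(v,a^{1-j}v)$ makes the terms of the binomial expansion cancel in pairs. Its radical is $\ker N^{2k-1}+N\ker N^{2k+1}$. So its rank, which is even, is the number of blocks of size $2k$. Thus $\nu_{2j}\equiv\nu_{2j+1}\pmod2$.

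Apply (4) to all bilinear forms $\phi'$ with $\phi'(v,w)=\phi'(w,av)$. They satisfy $\phi'_k=\phi'_{1-k}$, so we may take $e_i=\lceil\lambda_i/2\rceil$. Then $\sum e_i=\sum_{j\text{ odd}}\nu_j$.

If $r=1$, this gives $\dim H^g\ge\binom n2$, and a complex symmetric form supplies $g'$. If $r\ge2$, then $\nu_r$ is even, and (5) gives
$$\dim H^g\ge\binom{\nu_1}2+\binom{\nu_r+1}2+\sum_{j=1}^{r/2-1}\Big(\frac{\nu_{2j}+\nu_{2j+1}}2\Big)^2 .$$

Take a complex form whose operator $a$ is semisimple, with eigenvalues $1$ and $-1$ of multiplicities $\nu_1$ and $\nu_r$. For $1\le j<r/2$, give each of $e^{\pm2\pi ij/r}$ multiplicity $(\nu_{2j}+\nu_{2j+1})/2$. Its isometry group is
$$\mathrm O_{\nu_1}\times\mathrm{Sp}_{\nu_r}\times\prod_j\mathrm{GL}_{(\nu_{2j}+\nu_{2j+1})/2},$$
which has the dimension on the right. This form supplies $g'$.

### 4.2. The exceptional cases

We use a congruence in the spirit of Smith theory.

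**Lemma 4.** *Let $g$ be an automorphism of a smooth projective $K$-variety $Y$, with $g^q=1$, where $q>1$ is a power of $p$. Let $\mathcal M_1,\dots,\mathcal M_k$ be globally generated line bundles, and put $\mathcal L_i=\bigotimes_{j=0}^{q-1}(g^j)^*\mathcal M_i$. If $\dim Y^g<k$, then*
$$\chi\Big(Y,\prod_{i=1}^k([\mathcal L_i]-1)\Big)\equiv0\pmod p .$$

*Proof.* Let $\Gamma=\mathbb Z/q$ act through $g$, and let $\Gamma'$ be its subgroup of index $p$. General sections $s_i$ of the $\mathcal M_i$ have no common zero on $Y^g$. Their norms $\bigotimes_j(g^j)^*s_i$ are invariant sections of the $\Gamma$-equivariant bundles $\mathcal L_i$. The common zero scheme $Z$ of the norms also misses $Y^g$.

The cohomology sheaves of the Koszul complex of the norms are equivariant coherent sheaves on $Z$. It suffices to show that $p$ divides the Euler characteristic of any such sheaf.

Push the sheaf forward to $Z/\Gamma'$. There $\Gamma'$ acts linearly over the structure sheaf, and unipotently. So the pushforward has a finite filtration whose quotients are equivariant for $\Gamma/\Gamma'$.

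Every point stabilizer on $Z$ lies in $\Gamma'$, so $\Gamma/\Gamma'$ acts freely on $Z/\Gamma'$. Each quotient is therefore a pullback under the étale cover $Z/\Gamma'\to Z/\Gamma$ of degree $p$. Such a pullback multiplies Euler characteristics by $p$ [Mu, §12]. ∎

Now take $G=H$ of type $E_6$ or $D_4$, with $\sigma$ of order $p$, $g\in H\sigma$, and $u=q$. By (1), (3) and Proposition 2, it suffices to prove
$$\dim H^g\ge\dim T^\sigma+2k_q.$$

Let $\mathcal B$ be the flag variety. Steinberg's dimension count gives
$$\dim H^g\ge\dim T^\sigma+2\dim\mathcal B^g.\tag{6}$$
We recall the argument. The triples $(h,B_1,B_2)$, with $h\in g^H$ normalizing both Borel subgroups, form a variety of dimension $\dim H-\dim H^g+2\dim\mathcal B^g$. For a fixed pair $(B_1,B_2)$, the element $h$ lies in one coset of $B_1\cap B_2$. Modulo the unipotent radical of $B_1$, this coset maps onto a copy of $T\sigma$, where $h^q=1$ has codimension $\dim T^\sigma$. There are finitely many $H$-orbits of pairs, so the variety of triples has dimension at most $\dim H-\dim T^\sigma$. This proves (6).

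Since $\mathcal B^g\neq\emptyset$, it remains to show that $\dim\mathcal B^g\ge k_q$ when $k_q>0$.

The norm of the line bundle of a dominant weight $\mu$ is the line bundle of $q\bar\mu$. Its Euler characteristic is the dimension of the complex irreducible module of highest weight $q\bar\mu$. Modulo $p$, this dimension equals the trace of $\sigma$ on that module, normalized to fix the highest weight vector. By Jantzen's formula [J], the trace is given by Weyl's dimension formula for $\Sigma^*$:
$$\prod_{\beta\in\Sigma^+}\Big(1+\frac{q\langle\mu,\beta^\vee\rangle}{h_\beta}\Big),\qquad h_\beta=\langle\rho,\beta^\vee\rangle.$$
Here the $\beta^\vee$ are the sums of the $\sigma$-orbits of positive coroots.

The factors with $q\nmid h_\beta$ lie in $1+p\mathbb Z_{(p)}$ and may be discarded. The remaining product is a polynomial in $\mu$ of degree $k_q$, with leading form $P_q/N_q$, where
$$P_q(\mu)=\prod_{q\mid h_\beta}\langle\mu,\beta^\vee\rangle,\qquad N_q=\prod_{q\mid h_\beta}\frac{h_\beta}q .$$

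Suppose $\dim\mathcal B^g<k_q$. By Lemma 4, every $k_q$-fold difference of this polynomial along fundamental weights is divisible by $p$. Each such difference is a coefficient of $P_q/N_q$, multiplied by the factorials of the exponents of the corresponding monomial. We exhibit one that is a $p$-adic unit in every case.

**Type $D_4$, $p=3$.** The three orbits of size $3$ have $h_\beta=3,6,9$. The fixed coroots have $h_\beta=1,4,5$. Take $\mu=t\omega_1$. Then $P_3/N_3=t^3/3$ and $P_9/N_9=2t$, and both differences equal $2$. For $q\ge27$, we have $k_q=0$.

**Type $E_6$, $p=2$.** Take $\mu=r\omega_1+s\omega_2+t\omega_3$, in Bourbaki's numbering. The orbits with even $h_\beta$ give the following linear forms.

| $h_\beta$ | $\langle\mu,\beta^\vee\rangle$ |
|---|---|
| 2 | $r,\quad s,\quad t$ |
| 4 | $t,\quad r+t,\quad s+t$ |
| 6 | $2s+t,\quad r+t,\quad r+s+t$ |
| 8 | $r+2s+t,\quad r+2t$ |
| 10 | $r+2s+2t,\quad r+s+2t$ |
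| 12 | $r+2s+2t$ |
| 14 | $r+2s+3t$ |
| 16 | $2r+2s+3t$ |

Multiplying the relevant rows gives:

| $q$ | $P_q \bmod 2$ | A monomial with odd coefficient | $v_2(N_q)$ |
|---|---|---|---|
| 2 | $r^4t^4(r+t)^4s(s+r)(s+t)(r+s+t)$ | $r^5s^2t^9$ | 11 |
| 4 | $r^2t^2(r+t)^2(s+t)$ | $r^2t^5$ | 4 |
| 8 | $rt(r+t)$ | $rt^2$ | 1 |
| 16 | $t$ | $t$ | 0 |

The numbers $5!\,2!\,9!$, $2!\,5!$, $2!$ and $1$ have $2$-adic valuations $11$, $4$, $1$ and $0$. So each of these differences is a unit. For $q\ge32$, we have $k_q=0$.

This completes the proof of Proposition 3. ∎

## 5. Proof of Theorem A

By Proposition 2, it remains to prove
$$\operatorname{codim}F=\dim V+2\min_{x\in S}n(x).$$

### 5.1. The inequality $\le$

Let $x\in S$, and extend it to a character $x'$ of $\bar X$ of finite order $M$. Choose a discrete valuation ring $R$ of characteristic $0$, with residue field $K$, containing the $M$-th roots of unity. Identify these with the complex ones so that reduction is inverse to $\iota$ on roots of order prime to $p$.

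Let $\mathcal G$ be the pinned split reductive $R$-group with special fibre $G$. Then $x'$ is an $R$-point of the subtorus with character lattice $\bar X$. The reduction of $x'^u$ agrees with $c$ on $L$.

The group $\bar X/L$ has no torsion of order prime to $p$. Hence $\operatorname{Hom}(\bar X/L,K^\times)$ is divisible, and its elements lift to $\operatorname{Hom}(\bar X/L,R^\times)$. Multiplying $x'$ by a suitable lift, we obtain $\tilde t\in\operatorname{Hom}(\bar X,R^\times)$ such that $\tilde t|_L=x$ and $\tilde c=\tilde t^u$ reduces to $c$. The element $\tilde c$ is central, because it is trivial on $\bar Q$.

By (1), the class of $\tilde t\sigma$ in the generic fibre has codimension $\dim V+2n(x)$. Its closure in $\mathcal G\sigma$ is integral, flat and of finite type over $R$. The special fibre of the closure is nonempty, since it contains the reduction of $\tilde t\sigma$. It therefore has the same dimension as the generic fibre.

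The equation $g^u=\tilde c$ holds on the closure, so this special fibre lies in $F$. Thus $\operatorname{codim}F\le\dim V+2n(x)$.

### 5.2. The inequality $\ge$

Take $g\in F$ in the form given by Lemma 1. By (2), it suffices to find $x\in S$ with
$$\dim\mathfrak g^{x\sigma}\le\dim C_G(g).$$

Put $x_1=\iota\circ t|_L$. It belongs to $S$ and has order prime to $p$. If $q=1$, then $g=t\sigma$ is semisimple, and the count in (1) gives equality for $x=x_1$.

Suppose $q>1$. We will find $x_2\in\mathbb T$ with $x_2^q=1$ such that $x=x_1x_2$ works. The centre of $G$ contributes equally to the two dimensions, so we compare them in the adjoint groups.

Let $H$ be the connected fixed group of $g_1=t\sigma_1$ in $G_{\rm ad}$. Let $\tilde H$ be the connected fixed group of $\theta=x_1\sigma_1$ in the complex adjoint group. In each case, the $\sigma_1$-fixed subtorus is a maximal torus [St1, §8].

The operator $\theta$ has order prime to $p$ and reduces to $g_1$ on a Chevalley lattice. Their fixed spaces therefore have the same weights, and $H$ and $\tilde H$ have the same roots in the same lattice. Since $g_2\in H\sigma_2$, the actions of $g_2$ on $H$ and of $\sigma_2$ on $\tilde H$ induce the same diagram symmetry. Their fixed groups on the centres also have the same dimension.

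Let $\Psi\subset\bar Q$ be the set of $\sigma$-averages of the roots of $\tilde H$.

**Lemma 5.** *The group $L/\mathbb Z\Psi$ has no $p$-torsion.*

*Proof.* We use the following result of Steinberg [St2, 2.21]; see also [C, Theorem 3.1]. If $\Phi'$ is a root system and a character of $\mathbb Z\Phi'$ has finite order prime to $p$, then the roots in its kernel span a lattice $\Lambda$ such that $\mathbb Z\Phi'/\Lambda$ has no $p$-torsion.

Let $m'_\beta$ be the prime-to-$p$ part of $m_\beta$. On each irreducible component of $\Sigma$, it is constant or proportional to $m_\beta$. So $\Phi'=\{m'_\beta\beta\}$ is a root system, and $\mathbb Z_{(p)}\Phi'=\mathbb Z_{(p)}L$. Apply Steinberg's result to $\Phi'$ and $x_1$.

Suppose $x_1(m'_\beta\beta)=1$. Then either $x_1(\beta)^d=1$, or $\mathfrak g_{2\beta}\ne0$ and $x_1(\beta)^d=-1$. The second case forces $p\ne2$. Accordingly $x_1\sigma$, and hence its power $\theta$, fixes a nonzero vector of $\mathfrak g_\beta$ or of $\mathfrak g_{2\beta}$. In both cases $\beta\in\mathbb Z_{(p)}\Psi$.

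Conversely, suppose $\beta$ or $2\beta$ belongs to $\Psi$. Since $\theta^d$ acts as $x_1^d$ on both weight spaces, we get $x_1(m_\beta\beta)=1$. As $x_1$ has order prime to $p$, this implies $x_1(m'_\beta\beta)=1$.

Consequently
$$\mathbb Z_{(p)}\Lambda\subset\mathbb Z_{(p)}\Psi\subset\mathbb Q\Lambda\cap\mathbb Z_{(p)}L=\mathbb Z_{(p)}\Lambda,$$
which proves the lemma. ∎

Apply Proposition 3 to the action of $g_2$ on $H_{\rm ad}$. It gives $g'\in\tilde H_{\rm ad}\sigma_2$ with
$$g'^q=1,\qquad \dim\tilde H_{\rm ad}^{g'}\le\dim H_{\rm ad}^{g_2}.$$

By Lemma 1 over $\mathbb C$, we may assume that $g'=t'\sigma_2$, where $t'^q=1$ and $t'$ lies in the connected $\sigma_2$-fixed part of the maximal torus of $\tilde H_{\rm ad}$. That subtorus has character lattice $\mathbb Z\Psi$. Thus $t'$ is a homomorphism from $\mathbb Z\Psi$ to the $q$-th roots of unity.

By Lemma 5, $t'$ extends to a character $x_2$ of $L$ with $x_2^q=1$. Then $x=x_1x_2$ belongs to $S$. The automorphism $x\sigma$ has prime-to-$p$ part $\theta$ and $p$-part $x_2\sigma_2$, and the latter induces $g'$ on $\tilde H_{\rm ad}$. So the fixed group of $x\sigma$ in the complex adjoint group has dimension
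$$\dim Z(\tilde H)^{\sigma_2}+\dim\tilde H_{\rm ad}^{g'}\ \le\ \dim Z(H)^{g_2}+\dim H_{\rm ad}^{g_2}=\dim G_{\rm ad}^{g}.$$
This proves Theorem A. ∎

## 6. Proof of Theorem D

Here $X=P$ is the weight lattice and $T^\sigma$ is connected, so $F\ne\emptyset$.

First let $c=c_0$. The character $x(\lambda)=\exp(2\pi i\langle\lambda,\rho^\vee\rangle/u)$ belongs to $S$, and $n(x)=k_u$. For $\sigma=1$, this equality holds because roots and coroots have the same distribution of heights, determined by the exponents of $W$. For $\sigma\ne1$, normalize the roots to have squared length $2$. Then $m_\beta=2/(\beta,\beta)$, so $\langle m_\beta\beta,\rho^\vee\rangle=\langle\rho,\beta^\vee\rangle$.

Every $\psi$-semi-invariant is divisible by $\pi$, which has degree $k_u$. Proposition 2 therefore shows that, for $c=c_0$, we have $b=k_u$ and $\pi$ has character $\psi$.

For general $c$, divide semi-invariants by $\pi$. It follows that $\delta=b-k_u$ is the least degree of a nonzero $W^0$-invariant on which
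$$A=W_u/W^0\ \hookrightarrow\ \bar P/\bar Q,\qquad w\mapsto(\rho-w\rho)/u,$$
acts by the character defined by $y$. Note that $uA=0$.

We compute for $p=0$. In characteristic $p$, the group $A$ is replaced by its prime-to-$p$ part. Outside untwisted type $A$, the order of $\bar P/\bar Q$ is a prime power, so nothing changes when $y\ne1$. In untwisted type $A$, the computation below applies equally to the prime-to-$p$ part. The types absent from the table have $Z(G)^\sigma=1$.

**Type $A_{n-1}$.** Modulo constant vectors, $\rho=(n,\dots,1)$. The group $A$ is the group of translations of $\mathbb Z/u$ that preserve the multiset of residues of these coordinates. It is trivial unless $u\mid n$.

If $u\mid n$, then $A$ is the subgroup of order $u$ in $P/Q$. It cyclically permutes the $u$ sums of coordinates over the residue classes. Every nontrivial character of $A$ therefore occurs in degree $1$. Finally, $y$ is nontrivial on $A$ exactly when $y^{n/u}\ne1$.

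**Type $C_\ell$.** Here $P=\mathbb Z^\ell$ and $\rho=(\ell,\dots,1)$. For even $u$, the group $W_u$ is a product of symmetric groups and two groups of signed permutations, on the coordinates with $\rho_i\equiv0$ and $\rho_i\equiv u/2\pmod u$. The character of $y\ne1$ is the product of the signs in the second block. A semi-invariant of least degree is the product of the coordinates of that block. There are $\lfloor\ell/u+1/2\rfloor$ of them.

**Type ${}^2A_{2m-1}$.** Here $\bar P=\frac12\mathbb Z^m$, the lattice $\bar Q$ consists of its vectors with integer coordinate sum, and $\rho=(m-\frac12,\dots,\frac12)$. The argument for $C_\ell$ applies to the block of coordinates for which $u/2$ divides the odd integer $2\rho_i$. This block is empty if $4\mid u$. Otherwise it has $\lfloor(2m-1)/u+1/2\rfloor$ coordinates.

**Spin classes in types $B_\ell$, $D_\ell$ and ${}^2D_\ell$.** We may assume $u$ is even. The group $A$ contains a spin class exactly when the multiset $\{\pm\rho_i\bmod u\}$ is invariant under translation by $u/2$. In type $D_\ell$, the zero coordinate of $\rho$ allows us to adjust the parity of the number of sign changes.

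In type $B_\ell$, the multiset comes from $2\ell$ consecutive elements of $\frac12+\mathbb Z$. It is invariant exactly when $u\mid2\ell$.

In the other two types, put $I=\{1-\ell,\dots,\ell-1\}$. The multiset is $I$ with an extra $0$ for $D_\ell$, and $I$ with $0$ removed for ${}^2D_\ell$. Write $\ell-1=au/2+e$ with $0\le e<u/2$. Then $I$ contains every residue $a$ times, and contains the $2e+1$ consecutive residues centred at $au/2$ once more.

Comparing the multiplicities of $0$ and $u/2$ shows that invariance requires $a$ to be odd for $D_\ell$ and even for ${}^2D_\ell$. The other residues are invariant exactly when $e=0$ or $e=u/2-1$. These are the congruences in the table.

Suppose $A$ contains a spin class, and $y\ne1$ maps to $I$ in the orthogonal group. Write $\xi_i$ for the coordinate functions on $V$. For a residue $j\not\equiv-j$, put
$$l_j=\sum_{\rho_i\equiv j}\xi_i-\sum_{\rho_i\equiv-j}\xi_i.$$
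Then $l_j-l_{j+u/2}$ is a nonzero linear semi-invariant of the required kind, with $j=1/2$ in type $B_\ell$, and $j=1$ in the other types when $u>2$.

For $u=2$ in types $D_\ell$ and ${}^2D_\ell$, the group $W^0$ has no linear invariants. The polynomial $\sum_i(-1)^{\rho_i}\xi_i^2$ shows that $\delta=2$.

**Type $D_\ell$, with $y\mapsto-I$.** Let $n_0$ and $m$ count the coordinates of $\rho=(\ell-1,\dots,0)$ congruent to $0$ and $u/2$. Then $m=\lfloor(\ell-1)/u+1/2\rfloor\le n_0$. If $m=0$, then $A=1$.

If $m>0$, then $W^0$ contains the even sign changes in each of these two blocks. Changing one sign in each block represents the vector class of $A$. Every monomial of a required semi-invariant is therefore odd in all coordinates of one block, so $\delta\ge m$.

If $A$ has no spin class, the product of the coordinates of the second block attains this bound. Otherwise $n_0=m$, and a spin class interchanges the two block products up to sign. Their span then contains both characters of $A$ that are nontrivial on the vector class. So $\delta=m$ in either case.

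**Type $E_6$.** We may assume $3\mid u$. Move $\rho/u$ into the fundamental alcove. Its Kac coordinates are integers $s_i\ge0$ with $\sum a_is_i=u$, where the marks $a_i$ are $3$ at the centre, $2$ at its neighbours and $1$ at the ends. The zero coordinates give the diagram of $W^0$, which has $k_u$ positive roots. The group $A$ consists of the rotations of the affine diagram preserving the coordinates.

For $u>12$, the coordinates are $(u-11,1,\dots,1)$, so $A=1$. For $u=3,6,9,12$, we have $k_u=9,3,1,0$. These values force the following sets of zero nodes, with all other coordinates equal to $1$:

* for $u=3$, every node except the centre;
* for $u=6$, the three nodes of mark $2$;
* for $u=9$, the centre;
* for $u=12$, no node.

Thus $A=\mathbb Z/3$ in all four cases. For $u=6,9,12$, it permutes three vertices of the face containing the point. Both nontrivial characters then occur in $V^{W^0}$, and $\delta=1$. For $u=3$, the group $W^0=W(A_2)^3$ has no linear invariants, and $A$ cyclically permutes its three quadratic invariants. So $\delta=2$.

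**Type $E_7$.** If $y\ne1$, then $p\ne2$, the element $c_0$ generates the centre, and $c=1$. This is [M, Theorem 4(v)]. ∎

## References

[C] S. Cotner, *Springer isomorphisms over a general base scheme*, arXiv:2211.08383.

[EKV] A. Elashvili, V. Kac, E. Vinberg, *On exceptional nilpotents in semisimple Lie algebras*, J. Lie Theory 19 (2009), 371–390.

[G] R. Guralnick, *Intersections of conjugacy classes and subgroups of algebraic groups*, Proc. Amer. Math. Soc. 135 (2007), 689–693.

[J] J. C. Jantzen, *Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen*, Bonner Math. Schriften 67 (1973).

[L] R. Lawther, *Elements of specified order in simple algebraic groups*, Trans. Amer. Math. Soc. 357 (2005), 221–245.

[LTT] M. Larsen, J. Taylor, P. H. Tiep, *Representation growth of Fuchsian groups and modular forms*, arXiv:2407.07193.

[M] C. Marion, *Varieties of elements of given order in simple algebraic groups*, arXiv:1706.01653.

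[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[NPP] S. Nadimpalli, S. Pattanayak, D. Prasad, *Character theory at a torsion element*, arXiv:2504.14684.

[Ra] E. Rains, *Images of eigenvalue distributions under power maps*, Probab. Theory Related Fields 125 (2003), 522–538.

[R1] M. Reeder, *Torsion automorphisms of simple Lie algebras*, Enseign. Math. 56 (2010), 3–47.

[R2] M. Reeder, *Weyl group characters afforded by zero weight spaces*, arXiv:1910.02463.

[R3] M. Reeder, *Thomae's function on a Lie group*, arXiv:2108.00235.

[Sp] N. Spaltenstein, *Classes unipotentes et sous-groupes de Borel*, Lecture Notes in Math. 946, Springer, 1982.

[St1] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[St2] R. Steinberg, *Torsion in reductive groups*, Adv. Math. 15 (1975), 63–92.
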